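\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
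\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large A SHORT PROOF OF EASTON'S THEOREM\\[2pt]
FOR THE TREE PROPERTY BELOW $\aleph_\omega$}

\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\textbf{Abstract.} From infinitely many supercompact cardinals, Stejskalov\'a obtained the tree property at all $\aleph_n$, $2\le n<\omega$, together with any prescribed nondecreasing values $2^{\aleph_n}\in[\aleph_{n+2},\aleph_\omega)$. We give a short proof of her theorem. The Cummings--Foreman theorem is not used, and comes out as a special case. The main simplification is that the Laver-guided coordinate of the earlier constructions can be dropped: Mitchell forcing with large enough collapses does its work by absorption.
\end{quote}

\emph{MSC}: 03E35; 03E55

\emph{Keywords}: Tree property; Continuum function; Mitchell forcing

\tableofcontents

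\section{Introduction}

By Easton's theorem \cite{Easton}, monotonicity and K\"onig's inequality are the only constraints on the values $2^\kappa$ for regular $\kappa$. One may ask how much of this freedom remains in the presence of a compactness principle. A regular cardinal $\kappa$ has the \emph{tree property} if every $\kappa$-tree, that is, every tree of height $\kappa$ with levels of size less than $\kappa$, has a cofinal branch. By Specker \cite{Specker}, the tree property at $\aleph_{n+2}$ requires $2^{\aleph_n}\ge\aleph_{n+2}$.

Mitchell \cite{Mitchell} forced the tree property at $\aleph_2$, and Abraham \cite{Abraham} at $\aleph_2$ and $\aleph_3$ together. Cummings and Foreman \cite{CF} obtained it at all $\aleph_{n+2}$, with $2^{\aleph_n}=\aleph_{n+2}$. Larger values of the continuum function were treated by Unger \cite{Unger:frag} for $\aleph_2$, and by Honzik and Stejskalov\'a \cite{HS:cont} for the cardinals $\aleph_{2n+2}$. Stejskalov\'a \cite{S} then proved that Specker's is the only additional constraint below $\aleph_\omega$, even when all the $\aleph_{n+2}$ have the tree property. Her proof starts from the analysis of the Cummings--Foreman iteration and carries it through a further product of Cohen forcings taken from different inner models.

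In this paper we prove her theorem with a simpler forcing. The results we quote are all general: Easton's lemma, the absorption property of the collapse, two branch lemmas, and Laver's indestructibility theorem. Everything we need about Mitchell forcing is proved here.

The closest construction to ours, apart from \cite{CF} and \cite{S}, is Neeman's \cite{Neeman}, which is developed further in \cite{six}. From it we take the idea of starting with indestructibly supercompact cardinals and using Cohen forcings of the ground model. All these constructions interleave the Mitchell collapses with an iteration of directed closed forcings chosen by a Laver function. This is the third coordinate in \cite{Abraham,CF,S} and the poset $\mathbb U$ in \cite{Neeman,six}. It is also present in the later studies \cite{Fontanella,Unger:CF} of the Cummings--Foreman model, and in the indestructibility results for directed closed forcing in \cite{HS:ind,Jakob}. Our forcing has no such component; Laver's theorem is used only to prepare the ground model.

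\subsection{An outline of the proof}

Suppose that $\mu<\kappa$ are to become $\aleph_{n+1}$ and $\aleph_{n+2}$, and let $j$ be a supercompactness embedding with critical point $\kappa$. The hard part is to lift $j$ through the Mitchell forcing which collapses cardinals to $\kappa$. As in \cite{Abraham,CF}, we build a master condition from a generic filter $U$ for the term part of that forcing. For this, $U$ must be added by the $j$-image of the preceding Mitchell forcing, and the Laver-guided coordinate exists to arrange this.

However, coordinate $\kappa$ of that image is already a collapse $\Col(\mu,\theta)$, and such a collapse absorbs every $\mu$-closed forcing of size at most $\theta$. So it is enough to anticipate the \emph{size} of the term forcing, which a fast-growing function on ordinals can do. Both devices are old: see \cite[Section 14]{Cummings} for absorption, and \cite{Hamkins} for the use of fast-growing functions in place of Laver functions. Our contribution is to use them at this point.

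With the extra coordinate gone, a term can be taken to be a set of quadruples, and terms are ordered by reverse inclusion. Lower bounds and the master condition are then simply unions. We iterate $\omega$ such Mitchell forcings to get a poset $\bR$, and show that $\bR\x\bC$ forces the tree property for \emph{every} product $\bC$ of ground model Cohen forcings at the cardinals which become the $\aleph_n$. This generality shortens the proof. The Cohen sets added in lifting $j$ only replace $\bC$ by another such product, so a single lemma (Lemma \ref{L:basic}) supplies the closure and chain conditions in all the models we meet.

Section \ref{sec:prelim} collects the quoted facts and introduces our form of Mitchell forcing. In Section \ref{sec:main} we define $\bR$, compute the continuum function (Section \ref{sec:cont}) and prove the tree property (Section \ref{sec:tp}). Section \ref{sec:open} lists two questions.

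\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts about forcing}

A forcing is \emph{$\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds. A \emph{${<}\kappa$-sequence} is a sequence of ordinals of length less than $\kappa$. For a set of ordinals $I$, $\Add(\rho,I)$ consists of the partial functions from $I\x\rho$ to $2$ of size less than $\rho$. For such a function $a$ we write $a\rest\alpha$ for its restriction to $\alpha\x\rho$. The collapse $\Col(\mu,\theta)$ consists of the partial functions from $\mu$ to $\theta$ of size less than $\mu$. Both are ordered by reverse inclusion.

We use the product lemma and the basic properties of projections freely. In particular, suppose that $\pi:P\to Q$ is a projection, $D$ is $Q$-generic over $V$, and $U$ is generic over $V[D]$ for the \emph{quotient} $\pi^{-1}[D]$. Then $U$ is $P$-generic over $V$ and $\pi''U$ generates $D$.

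\begin{fact}[Easton \cite{Easton}]\label{F:Easton}
Let $\kappa$ be regular and uncountable, let $P$ be $\kappa$-cc and let $Q$ be $\kappa$-closed. Then $P$ is $\kappa$-cc in $V[Q]$, and every ${<}\kappa$-sequence in $V[P\x Q]$ lies in $V[P]$.
\end{fact}

\begin{fact}[{Absorption; see \cite[Section 14]{Cummings}}]\label{F:absorb}
Let $\mu$ be regular, let $\theta>\mu$ be inaccessible, and let $P$ be a forcing of size at most $\theta$ whose separative quotient is $\mu$-closed. Then $P\x\Col(\mu,\theta)$ and $\Col(\mu,\theta)$ have isomorphic Boolean completions.
\end{fact}

Thus the two forcings map densely into a common poset. This is upwards absolute, so the resulting translation between their generic filters works over any outer model.

\subsection{Forcing and branches}

We use two branch lemmas in the forms given by Unger.

\begin{fact}[\cite{Unger:succ}]\label{F:square}
If $\kappa$ is regular and uncountable and $P\x P$ is $\kappa$-cc, then $P$ adds no new cofinal branch to a tree of height $\kappa$.
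\end{fact}

\begin{fact}[{\cite[Lemma 6]{Unger:frag}}]\label{F:closed}
Let $\rho$ be regular with $2^\rho\ge\rho^{++}$, let $P$ be $\rho^+$-cc and let $Q$ be $\rho^+$-closed. If $T$ is a $\rho^{++}$-tree in $V[P]$, then every cofinal branch of $T$ in $V[P\x Q]$ lies in $V[P]$.
\end{fact}

\subsection{Supercompact cardinals}

\begin{fact}[Laver \cite{Laver}; see also \cite{Apter}]\label{F:Laver}
Let $\kappa_2<\kappa_3<\cdots$ be supercompact. There is a forcing $\bL$ which preserves $\aleph_1$ and after which each $\kappa_n$ is supercompact and remains so in every $\kappa_n$-directed closed extension.
\end{fact}

One takes the full-support iteration of Laver's preparations, starting each one above the preceding cardinal.

For a supercompact $\kappa$ define $f_\kappa:\kappa\to\kappa$ as follows. Let $f_\kappa(\alpha)$ be the least inaccessible $\gamma\in(\alpha,\kappa)$ such that $\alpha$ is not a $\gamma$-supercompact cardinal, and let $f_\kappa(\alpha)=\alpha$ if there is no such $\gamma$. Note that $f_\kappa(\alpha)\ge\alpha$ and that $f_\kappa$ depends only on $V_\kappa$. The next lemma is well known; functions of this kind go back to Menas \cite{Menas}.

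\begin{lemma}\label{L:Menas}
Let $\kappa$ be supercompact and let $\chi\ge\kappa$ be a cardinal. There is an elementary $j:V\to M$ with critical point $\kappa$ and ${}^\chi M\sub M$ such that $\theta=j(f_\kappa)(\kappa)$ is inaccessible in $M$ and $\chi<\theta<j(\kappa)$.
\end{lemma}

\begin{proof}
Let $\nu=2^{(\chi^{<\kappa})}$, so that $\nu^{<\kappa}=\nu$. Among the ultrapowers $j:V\to M$ by normal fine measures on $\mathcal P_\kappa(\nu)$, choose one with $j(\kappa)$ least. As ${}^\nu M\sub M$, $\kappa$ is $\chi$-supercompact in $M$. It is not $\nu$-supercompact in $M$: a witnessing measure would be a normal fine measure in $V$, and since $M$ contains all functions from $\mathcal P_\kappa(\nu)$ to $\kappa$, its embedding $i$ would satisfy $i(\kappa)<((2^\nu)^+)^M<j(\kappa)$. Finally, $j(\kappa)>\nu$ is a limit of inaccessibles in $M$. So $\theta$ is given by the first clause of the definition, and $\theta>\chi$.
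\end{proof}

\subsection{Mitchell forcing}

We work in a model $W$ of ZFC with an inner model $V$. Let $\rho<\mu$, where $\rho$ is an infinite regular cardinal in $V$ and $\mu$ is regular in $W$. Let $f$ be a function from an interval $I$ of ordinals to the ordinals, and put $\bA=\Add(\rho,I)^V$.

\begin{definition}\label{D:Mitchell}
An \emph{entry} is a quadruple $(\alpha,\xi,\eta,a)$ with $\alpha\in I$, $\xi<\mu$, $\eta<f(\alpha)$, $a\in\bA$ and $a=a\rest\alpha$. Two entries \emph{clash} if they have the form $(\alpha,\xi,\eta,a)$ and $(\alpha,\xi,\eta',a')$, where $\eta\ne\eta'$ and $a,a'$ are compatible. A \emph{term} is a set of fewer than $\mu$ entries, no two of which clash. Let $\bT^W(f)$ be the set of terms in $W$.

If $A$ is $\bA$-generic over $W$, a term $t$ determines a partial function on $I\x\mu$,
\[
t[A]=\{((\alpha,\xi),\eta)\mid (\alpha,\xi,\eta,a)\in t\text{ for some }a\in A\}.
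\]
In $W[A]$ let $\bD^W(f)=\{t[A]\mid t\in\bT^W(f)\}$. Both $\bT^W(f)$ and $\bD^W(f)$ are ordered by reverse inclusion. The \emph{Mitchell forcing} given by $\rho,\mu,f$ is $\bA*\dot\bD^W(f)$.
\end{definition}

This is the forcing of \cite{Mitchell} with the names written out, and with coordinate $\alpha$ collapsing $f(\alpha)$ to $\mu$. The union of fewer than $\mu$ pairwise compatible terms is a term. Hence $\bT^W(f)$ and its separative quotient are $\mu$-closed in $W$. The rest of this section is the usual product analysis (see \cite{Abraham}) in our notation.

\begin{lemma}\label{L:mix}
Let $s,t$ be terms and let $a\in\bA$ force that $s[\dot A]\cup t[\dot A]$ is a function. Then there is a term $u\supseteq t$ such that $a$ forces $u[\dot A]=s[\dot A]\cup t[\dot A]$.
\end{lemma}

\begin{proof}
Let $u=t\cup s'$, where
\[
s'=\{(\alpha,\xi,\eta,b\cup(a\rest\alpha))\mid(\alpha,\xi,\eta,b)\in s\text{ and $b$ is compatible with $a$}\}.
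\]
Then $s'$ is a term and $a$ forces $s'[\dot A]=s[\dot A]$. Suppose that $(\alpha,\xi,\eta,b\cup(a\rest\alpha))\in s'$ clashes with $(\alpha,\xi,\eta',b')\in t$. Since $b$ and $b'$ live below $\alpha$, the union $a\cup b\cup b'$ is a condition. It forces that $s[\dot A]$ and $t[\dot A]$ disagree at $(\alpha,\xi)$, a contradiction.
\end{proof}

\begin{cor}\label{C:proj}
In $W[A]$, the map $t\mapsto t[A]$ is a projection from $\bT^W(f)$ onto $\bD^W(f)$. Its quotient over a generic filter $D$ is $\{t\in\bT^W(f)\mid t[A]\sub\bigcup D\}$.
\end{cor}

\begin{proof}
If $s[A]\supseteq t[A]$, the lemma gives $u\supseteq t$ with $u[A]=s[A]$. So the map is a projection. If $t[A]\sub\bigcup D$, the lemma shows that $t[A]$ is compatible with every member of $D$, and so $t[A]\in D$ by genericity.
\end{proof}

\begin{lemma}\label{L:cc}
If $\kappa>\mu$ is inaccessible in $W$ and $f:\kappa\to\kappa$, then $\bA*\dot\bD^W(f)$ is $\kappa$-cc and forces $|f(\alpha)|\le\mu$ for all $\alpha<\kappa$.
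\end{lemma}

\begin{proof}
The conditions given by pairs $(a,t)\in\bA\x\bT^W(f)$ are dense. The support of such a pair is the set of first coordinates of members of $\dom(a)$ and of $t$; it has size less than $\mu$. Among any $\kappa$ pairs there are $\kappa$ whose supports form a $\Delta$-system, with root contained in some $\beta<\kappa$. There are fewer than $\kappa$ possibilities for the part of a pair below $\beta$. So two of these pairs agree below $\beta$, and their coordinatewise union extends both.

Given a term $t$ and $\eta<f(\alpha)$, we can add $(\alpha,\xi,\eta,\emptyset)$ to $t$ for any $\xi<\mu$ not used in $t$. Hence $\xi\mapsto(\bigcup D)(\alpha,\xi)$ maps a subset of $\mu$ onto $f(\alpha)$.
\end{proof}

\begin{lemma}\label{L:factor}
Let $I=\kappa'$ be an ordinal, let $\kappa<\kappa'$, and suppose that $\Add(\rho,\kappa)^V$ is $\mu$-cc in $W$. Split the generic $A$ at $\kappa$ as $A^-\x A^+$. Then splitting functions at $\kappa$ is an isomorphism
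\[
\bD^W(f)\cong\bD^W(f\rest\kappa)\x\bD^{W[A^-]}(f\rest[\kappa,\kappa')),
\]
where the two factors are evaluated by $A^-$ and $A^+$ respectively.
\end{lemma}

\begin{proof}
Entries with different first coordinates never clash. So $\bD^W(f)$ is the product of $\bD^W(f\rest\kappa)$ and the set of those $t[A]$ for which all entries of $t\in\bT^W(f)$ have first coordinate at least $\kappa$. For such $t$ let
\[
t/A^-=\{(\alpha,\xi,\eta,a\setminus(a\rest\kappa))\mid(\alpha,\xi,\eta,a)\in t\text{ and }a\rest\kappa\in A^-\}.
\]
This belongs to $\bT^{W[A^-]}(f\rest[\kappa,\kappa'))$, and $(t/A^-)[A^+]=t[A]$.

It remains to see that every $s\in\bT^{W[A^-]}(f\rest[\kappa,\kappa'))$ has the form $t/A^-$. Take a name $\dot s\in W$ for $s$ which is forced to be a term. In $W$, for each entry $x=(\alpha,\xi,\eta,b)$ for $f\rest[\kappa,\kappa')$, choose an antichain $Z_x\sub\Add(\rho,\kappa)^V$ maximal among the conditions forcing $x\in\dot s$. Let $t$ consist of the entries $(\alpha,\xi,\eta,a\cup b)$, for all such $x$ and all $a\in Z_x$. By the $\mu$-cc, each $Z_x$ has size less than $\mu$ and fewer than $\mu$ of them are nonempty, so $|t|<\mu$. A clash in $t$ would give a condition forcing a clash in $\dot s$. Thus $t$ is a term, and $t/A^-=s$.
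\end{proof}

\section{Main theorem}\label{sec:main}

Put $\kappa_0=\aleph_0$ and $\kappa_1=\aleph_1$, and fix supercompact cardinals $\kappa_2<\kappa_3<\cdots$. The following is \cite[Theorem 3.1]{S}. The assumption of GCH made there is not needed.

\begin{theorem}[Stejskalov\'a]\label{T:main}
Let $e$ be a nondecreasing function from $\{\kappa_n\mid n<\omega\}$ to itself with $e(\kappa_n)\ge\kappa_{n+2}$ for all $n$. There is a forcing $\bZ$ which forces, for every $n<\omega$:
\begin{compactenum}[(i)]
\item $\kappa_n=\aleph_n$;
\item $2^{\kappa_n}=e(\kappa_n)$;
\item $\kappa_{n+2}$ has the tree property.
\end{compactenum}
\end{theorem}

\subsection{The forcing}

We first force with the poset $\bL$ of Fact \ref{F:Laver}. From now on $V$ denotes the resulting model.

A \emph{Cohen product} is a full-support product $\bC=\prod_{i<\omega}\Add(\kappa_i,\theta_i)$ computed in $V$, where the $\theta_i$ are arbitrary ordinals, possibly $0$. We write $\bC_n$, $\bC_{\le n}$ and $\bC_{>n}$ for its parts with $i=n$, $i\le n$ and $i>n$, and likewise for generic filters. These parts are again Cohen products. So is, up to isomorphism, the product of two Cohen products.

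\begin{definition}\label{D:R}
We define by recursion $\kappa_{n+1}$-cc forcings $\bR_n$ of size at most $\kappa_{n+1}$, starting with the trivial forcing $\bR_0$. Given $\bR_n$, with generic filter $G_n$, apply Definition \ref{D:Mitchell} in $V[G_n]$ with $\rho=\kappa_n$ and $\mu=\kappa_{n+1}$ to get
\[
\bA_n=\Add(\kappa_n,\kappa_{n+2})^V,\qquad
\bT_n=\bT^{V[G_n]}(f_{\kappa_{n+2}}),\qquad
\bD_n=\bD^{V[G_n]}(f_{\kappa_{n+2}}).
\]
The conditions of $\bR_{n+1}$ are the sequences $r^\frown(a,\dot t)$, where $r\in\bR_n$, $a\in\bA_n$, and $\dot t$ is a nice $\bR_n$-name for a set of entries which is forced to be in $\bT_n$. We put $r'^\frown(a',\dot t')\le r^\frown(a,\dot t)$ if $r'\le r$, $a'\le a$, and $(r',a')$ forces $\dot t'[\dot A_n]\supseteq\dot t[\dot A_n]$.

Let $\bR$ be the set of sequences $r=\langle(a_m,\dot t_m)\mid m<\omega\rangle$ with $r\rest n\in\bR_n$ for all $n$. We put $r'\le r$ if $r'\rest n\le r\rest n$ for all $n$.
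\end{definition}

Thus $\bR_{n+1}$ is a dense part of $(\bR_n\x\bA_n)*\dot\bD_n$, and it is $\kappa_{n+2}$-cc by Lemma \ref{L:cc}. The names $\dot t$ have size less than $\kappa_{n+1}$, so $\bR_{n+1}\sub V_{\kappa_{n+2}}$ and the recursion continues. An $\bR$-generic filter $G$ induces generic filters $G_n$, $A_n$ and $D_n$ with $G_{n+1}=(G_n\x A_n)*D_n$.

The forcing for Theorem \ref{T:main} is
\[
\bZ=\bL*(\dot\bR\x\dot\bE),\qquad\text{where }\bE=\prod_{n<\omega}\Add(\kappa_n,e(\kappa_n))^V.
\]

\subsection{The continuum function}\label{sec:cont}

\begin{theorem}\label{T:cont}
For every Cohen product $\bC$ and every $n$, the forcing $\bR\x\bC$ forces $\kappa_n=\aleph_n$ and $2^{\kappa_n}\ge\kappa_{n+2}$. Moreover, $\bR\x\bE$ forces $2^{\kappa_n}=e(\kappa_n)$.
\end{theorem}

We deduce this from the following lemma, which is also the main tool in Section \ref{sec:tp}.

\begin{lemma}\label{L:basic}
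Let $\bC$ be a Cohen product, let $G\x C$ be $\bR\x\bC$-generic over $V$, and let $n<\omega$.
\begin{compactenum}[(i)]
\item Every ${<}\kappa_{n+1}$-sequence in $V[G\x C]$ lies in $V[G_n\x A_n\x C_{\le n}]$, which is a $\kappa_{n+1}$-cc extension of $V$.
\item For every Cohen product $\bC'$, the forcing $\bC'_{\le n}$ is $\kappa_{n+1}$-cc in $V[G\x C]$, and hence in every inner model which contains it.
\end{compactenum}
\end{lemma}

\begin{proof}
For $r=\langle(a_m,\dot t_m)\rangle_m$ and $r'=\langle(a'_m,\dot t'_m)\rangle_m$ in $\bR$, write $r'\le^*r$ if $r'\rest n\le r\rest n$ and, for all $m\ge n$, $a'_m\le a_m$ and $\Vdash_{\bR_m}\dot t'_m\supseteq\dot t_m$. This ordering treats the coordinates from $n$ on independently. It is $\kappa_m$-closed on the coordinate $a_m$ and $\kappa_{m+1}$-closed on the coordinate $\dot t_m$. Therefore
\[
(\bR,\le^*)\x\bC\cong P\x Q,\qquad\text{where }P=\bR_n\x\bA_n\x\bC_{\le n}\text{ and $Q$ is $\kappa_{n+1}$-closed.}
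\]

We claim that the identity is a projection from $(\bR,\le^*)$ to $(\bR,\le)$. It is clearly order preserving. Suppose $r'\le r$. For each $m\ge n$, Lemma \ref{L:mix} gives a name $\dot u_m$ for a term such that
\[
\Vdash_{\bR_m}\dot u_m\supseteq\dot t_m\qquad\text{and}\qquad(r'\rest m,a'_m)\Vdash\dot u_m[\dot A_m]=\dot t'_m[\dot A_m];
\]
when $r'\rest m$ is not in the generic filter, we let $\dot u_m$ be $\dot t_m$. Obtain $r''$ from $r'$ by replacing $\dot t'_m$ with $\dot u_m$ for all $m\ge n$. Then $r''\le^*r$, and $r''\rest m\le r'\rest m$ by induction on $m$. This proves the claim.

So $V[G\x C]$ is contained in a $P\x Q$-generic extension of $V$ in which the $P$-generic filter is $G_n\x A_n\x C_{\le n}$. By the $\Delta$-system lemma, $\bA_n\x\bC_{\le n}\x\bC'_{\le n}$ is $\kappa_{n+1}$-Knaster in $V$. As $\bR_n$ is $\kappa_{n+1}$-cc, so is $P\x\bC'_{\le n}$. Fact \ref{F:Easton} now gives (i). It also shows that $P\x\bC'_{\le n}$ is $\kappa_{n+1}$-cc in $V[Q]$. Hence $\bC'_{\le n}$ is $\kappa_{n+1}$-cc in $V[Q\x P]$, which gives (ii).
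\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cont}]
Each $\kappa_{n+1}$ stays regular by Lemma \ref{L:basic}(i), and the cardinals strictly between $\kappa_{n+1}$ and $\kappa_{n+2}$ are collapsed by Lemma \ref{L:cc}. So $\kappa_n=\aleph_n$ for all $n$. The forcing $\bA_n$ adds $\kappa_{n+2}$ subsets of $\kappa_n$, and $\bE$ adds $e(\kappa_n)$ of them.

Conversely, each subset of $\kappa_n$ added by $\bR\x\bE$ is added by $\bR_n\x\bA_n\x\bE_{\le n}$. This forcing is $\kappa_{n+1}$-cc and has size $e(\kappa_n)$, which is inaccessible in $V$ and above $\kappa_{n+1}$. So it has only $e(\kappa_n)$ nice names for subsets of $\kappa_n$.
\end{proof}

\subsection{The tree property}\label{sec:tp}

The next theorem, applied to $\bC=\bE$, completes the proof of Theorem \ref{T:main}.

\begin{theorem}\label{T:tp}
For every Cohen product $\bC$ and every $n$, the forcing $\bR\x\bC$ forces the tree property at $\kappa_{n+2}$.
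\end{theorem}

Fix $\bC$, $n$ and a generic filter $G\x C$, and write
\[
\mu=\kappa_{n+1},\qquad\kappa=\kappa_{n+2},\qquad\chi=\kappa_{n+3}.
\]
Let $T\in V[G\x C]$ be a $\kappa$-tree whose underlying set is $\kappa$. We first add a cofinal branch to $T$ by forcing of a particular form, and then show that forcing of this form adds no new cofinal branches.

\subsubsection{Lifting the embedding}

\begin{lemma}\label{L:lift}
There are a Cohen product $\bC'=\bC'_{\le n+1}$ and a forcing $\bQ\in V[G\x C_{>n}]$, $\mu$-closed in that model, such that $T$ has a cofinal branch in every extension of $V[G\x C]$ by $\bC'\x\bQ$.
\end{lemma}

\begin{proof}
\emph{Step 1: the embedding.} Let
\[
V'=V[A_{n+2}\x C_{n+2}],\qquad\bB=\bA_{n+1}\x\bC_{\le n+1},\qquad B=A_{n+1}\x C_{\le n+1}.
\]
By Lemma \ref{L:basic}(i), applied with $n+2$ in place of $n$, we have $T\in V'[G_{n+1}][B][D_{n+1}]$.

The model $V'$ is a $\kappa$-directed closed extension of $V$. So $\kappa$ is supercompact in $V'$, and the definitions of $f_\kappa$, $\bR_{n+1}$ and $\bB$ give the same objects in $V'$ as in $V$. Apply Lemma \ref{L:Menas} in $V'$ to $\kappa$ and $\chi$, obtaining $j:V'\to M$ and $\theta=j(f_\kappa)(\kappa)>\chi$.

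The models $V$, $V'$ and $M$ have the same ${<}\kappa$-sequences. This remains true if we extend all three by $G_n$, by $G_n\x A_n$ or by $G_{n+1}$, because the corresponding forcings are subsets of $V_\kappa$ and are $\kappa$-cc in $V'$ (Fact \ref{F:Easton}). In particular, $\bT_n$ and $\bT_{n+1}$ are the same whether they are computed over $V$, $V'$ or $M$. Using also Lemma \ref{L:basic}(i) for the Cohen product $\bC_{>n}$, we get:
\begin{equation}\label{eq:seq}
\text{every ${<}\mu$-sequence in $V[G\x C_{>n}]$ lies in $V[G_n\x A_n]\cap M[G_n\x A_n]$.}
\end{equation}

\emph{Step 2: the forcings $\bC'$ and $\bQ$.} The Cohen conditions in $\bA_n\x\bB$ have size less than $\kappa$, so $j$ acts on them pointwise. Hence $j$ maps $\bA_n\x\bB$ isomorphically onto the part of $j(\bA_n\x\bB)$ on the coordinates in the range of $j$. The other coordinates, renumbered in $V'$, form a Cohen product $\bC'=\bC'_{\le n+1}$.

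Let $\bQ=\bS\x\bT^*$, where
\[
\bS=\{t\in\bT_{n+1}\mid t[A_{n+1}]\sub\textstyle\bigcup D_{n+1}\},\qquad
\bT^*=\bT^{M[G_n\x A_n]}\bigl(j(f_\kappa)\rest[\kappa,j(\kappa))\bigr),
\]
and $\bT^*$ is defined with the parameters $\rho=\kappa_n$ and $\mu$. Both posets belong to $V[G\x C_{>n}]$. By \eqref{eq:seq}, a decreasing sequence of length less than $\mu$ from this model lies in $V[G_{n+1}]$ if it is in $\bS$, and in $M[G_n\x A_n]$ if it is in $\bT^*$. In either case its union is a lower bound. So $\bQ$ is $\mu$-closed in $V[G\x C_{>n}]$.

Let $C'\x U\x H$ be $\bC'\x\bS\x\bT^*$-generic over $V[G\x C]$. The filter $C'$ completes $A_n$ to a $j(\bA_n)$-generic filter $A_n\x A^*$, and it completes $j''B$ to a $j(\bB)$-generic filter $\hat B$. Put
\[
Y=V'[G_{n+1}][B][C']=V'[G_{n+1}][A^*\x\hat B].
\]
By the product lemma, $D_{n+1}$ is $\bD_{n+1}$-generic over $Y$. By Corollary \ref{C:proj}, $\bS$ is the quotient of $\bT_{n+1}$ over $D_{n+1}$. Therefore $U\x H$ is $\bT_{n+1}\x\bT^*$-generic over $Y$, and $D_{n+1}$ is definable from $U$ and $A_{n+1}$. In particular $T\in V'[G_{n+1}][B][U]$.

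\emph{Step 3: absorbing $U$.} An entry for $\bT^*$ with first coordinate $\kappa$ has the form $(\kappa,\xi,\eta,\emptyset)$ with $\xi<\mu$ and $\eta<\theta$. So $\bT^*$ is the product of $\Col(\mu,\theta)$ and its part above $\kappa$. Write $H=h\x H'$ accordingly. By \eqref{eq:seq}, this collapse is also the $\Col(\mu,\theta)$ of $M[G_{n+1}]$.

In $M[G_{n+1}]$ the cardinal $\theta$ is inaccessible, $|\bT_{n+1}|\le\chi^{<\kappa}<\theta$, and the separative quotient of $\bT_{n+1}$ is $\kappa$-closed. We apply Fact \ref{F:absorb} in this model and translate $U\x h$ into a filter $\hat h$ on $\Col(\mu,\theta)$. Then $\hat h\x H'$ is $\bT^*$-generic over $Y$, and $U\in M[G_{n+1}][\hat h]$.

Let $D^*$ be the filter generated by $\{t[A^*]\mid t\in\hat h\x H'\}$. It is generic over $Y$ by Corollary \ref{C:proj}, and $\hat h$ can be read off from its coordinate $\kappa$. Now $j(\bR_{n+1})$ is $\bR_n$ followed by the Mitchell forcing given by $\kappa_n$, $\mu$ and $j(f_\kappa)$. Lemma \ref{L:factor} applies to this forcing in $M[G_n]$, since $\bA_n$ is $\mu$-cc there by Lemma \ref{L:basic}(ii). As $j(f_\kappa)\rest\kappa=f_\kappa$, it shows that
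\[
\hat G=(G_n\x A_n\x A^*)*(D_n\x D^*)
\]
is $j(\bR_{n+1})$-generic over $M[\hat B]$. By construction $U\in M[\hat G]$. Since $j$ fixes each condition in $\bR_{n+1}\sub V_\kappa$, we have $j''G_{n+1}\sub\hat G$, and $j$ lifts to
\[
j:V'[G_{n+1}][B]\to M[\hat G][\hat B].
\]

\emph{Step 4: the master condition.} The set of all entries for $\bT_{n+1}$ belongs to $H(\chi^+)^V$, so the restriction of $j$ to this set is in $M$. Every $t\in\bT_{n+1}$ has size less than $\kappa$, so $j(t)=j''t$. It follows that
\[
t^*=\bigcup_{t\in U}j(t)=j''\bigl(\textstyle\bigcup U\bigr)
\]
belongs to $M[\hat G]$, where it has size at most $\chi<j(\kappa)$. No two of its entries clash, because $U$ is directed. So $t^*$ is a condition in $j(\bT_{n+1})$ below every member of $j''U$. Force with $j(\bT_{n+1})$ below $t^*$ to get a generic filter $\hat U$, and lift once more:
\[
j:V'[G_{n+1}][B][U]\to M[\hat G][\hat B][\hat U].
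\]

The levels of $T$ are bounded subsets of $\kappa$, so the first $\kappa$ levels of $j(T)$ form $T$. The predecessors of a node on level $\kappa$ of $j(T)$ are thus a cofinal branch $b$ of $T$.

In $V'[G_{n+1}]$ the forcing $\bT_{n+1}$ is $\kappa$-closed, and $\bB$ is $\kappa$-cc by Lemma \ref{L:basic}(ii). By elementarity and Fact \ref{F:Easton}, $\hat U$ adds no ${<}j(\kappa)$-sequences to $M[\hat G][\hat B]$. Hence
\[
b\in M[\hat G][\hat B]\sub V[G\x C][C'\x U\x H].\qedhere
\]
\end{proof}

\subsubsection{The branch argument}

\begin{proof}[Proof of Theorem \ref{T:tp}]
Take $\bC'$ and $\bQ$ from Lemma \ref{L:lift}. Let $C'\x K$ be $\bC'\x\bQ$-generic over $V[G\x C]$, and let $b$ be a cofinal branch of $T$ in the extension. Consider
\[
X=V[G\x C_{>n}\x C'_{>n}].
\]
This is an extension of $V$ by the product of $\bR$ and a Cohen product. So the following hold in $X$:
\begin{compactenum}[(a)]
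\item $\mu=\kappa_n^+$ and $\kappa=\kappa_n^{++}\le2^{\kappa_n}$, by Theorem \ref{T:cont};
\item $\bC_{\le n}\x\bC'_{\le n}$ is $\mu$-cc, by Lemma \ref{L:basic}(ii);
\item $\bQ$ is still $\mu$-closed, since by Lemma \ref{L:basic}(i) all ${<}\mu$-sequences in $X$ lie in $V[G_n\x A_n]$.
\end{compactenum}
Fact \ref{F:closed}, applied over $X$, gives $b\in X[C_{\le n}\x C'_{\le n}]=V[G\x C][C']$. Finally, $\bC'\x\bC'$ is $\kappa$-cc in $V[G\x C]$ by Lemma \ref{L:basic}(ii), so $b\in V[G\x C]$ by Fact \ref{F:square}.
\end{proof}

\section{Open questions}\label{sec:open}

Our argument says nothing about the tree property above $\aleph_\omega$. Neeman's model \cite{Neeman} has it at $\aleph_{\omega+1}$ as well.

\begin{que}
Can large collapses also replace the Laver-guided iteration in the constructions of \cite{Neeman} and \cite{six}, where successors of singular cardinals are involved?
\end{que}

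We have also not addressed the following question from \cite{S}.

\begin{que}
Given $1<m<\omega$, is the conclusion of Theorem \ref{T:main} consistent with $2^{\aleph_\omega}=\aleph_{\omega+m}$?
\end{que}

\end{document}
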